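\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{Int}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title[UMF of homeomorphism groups: a short proof]{A short proof that homeomorphism groups of high-dimensional manifolds have non-metrizable universal minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 54F15, 57S05}
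\keywords{universal minimal flow, homeomorphism group, chain of continua, meager orbit}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Gutman, Tsankov and Zucker. If $X$ is the Hilbert cube or a closed manifold of dimension at least $2$, then no locally transitive group of homeomorphisms of $X$ has a metrizable universal minimal flow. From dimension $3$ on, every orbit of $\Homeo(X)$ in the space of maximal connected chains is meager. Both results follow from one construction, which is verified with the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Among the minimal flows\footnote{By a \emph{$G$-flow} we mean a compact Hausdorff space on which $G$ acts continuously. It is called \emph{minimal} when it has no proper, non-empty, closed, invariant subset.} of a topological group $G$ there is a largest one, which maps equivariantly onto all the others. This is the \emph{universal minimal flow (UMF)} of $G$, written $M(G)$. A basic question about a Polish group is whether its UMF is metrizable. When it is, it has a comeager orbit, by a theorem of Ben Yaacov, Melleray and Tsankov~\cite{BMT} (see also Zucker~\cite{Z}). The converse fails, as Kwiatkowska~\cite{K} showed. Having only meager orbits is therefore a strictly stronger property of $M(G)$ than being non-metrizable.

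Homeomorphism groups lie on both sides of this divide. Pestov~\cite{P98} identified the UMF of $\Homeo^+(S^1)$ with the circle. Uspenskij~\cite{U} used maximal chains of closed sets to rule out the analogous statement in higher dimensions, and he asked whether the UMF of the homeomorphism group of the Hilbert cube is metrizable. Gutman~\cite{G} then studied the space $\cC(X)$ of maximal chains with connected members, for $X$ the Hilbert cube or a closed manifold\footnote{Manifolds are connected throughout. Otherwise $\cC(X)$ is empty.} of dimension at least $2$. He proved that it is minimal under every \emph{locally transitive} group $G \leq \Homeo(X)$. This condition means that whenever $U \sub X$ is open and $x \in U$, the set $G_U \cdot x$ is a neighborhood of $x$, where $G_U$ consists of the elements of $G$ that are the identity off $U$. By analyzing this flow, Gutman, Tsankov and Zucker~\cite{GTZ} obtained the following two theorems, the first of which answers Uspenskij's question.

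\begin{theorem}
\label{th:nonmetrizable}
Suppose that $X$ is the Hilbert cube or a closed manifold with $\dim X \geq 2$. Then $M(G)$ is non-metrizable for every locally transitive $G \leq \Homeo(X)$.
\end{theorem}

\begin{theorem}
\label{th:meager}
Suppose that $X$ is the Hilbert cube or a closed manifold with $\dim X \geq 3$. Then every orbit of $\Homeo(X)$ in $\cC(X)$ is meager. Moreover, for every locally transitive $G \leq \Homeo(X)$, every orbit in $M(G)$ is meager.
\end{theorem}

The proof in \cite{GTZ} distinguishes chains by the way they wind around an annulus. To control winding numbers, it approximates chains by rays, makes these piecewise linear in a chart, and encloses them in simply connected tubes. Dimension $2$ and higher dimensions are treated by separate constructions. Basso, Codenotti and Vaccaro~\cite{BCV} gave a combinatorial version of the argument, based on Bing's brick partitions and on winding numbers of walks in graphs. It yields meager orbits for a large class of Peano continua, including all closed surfaces except the sphere and the projective plane. (We do not address meagerness for surfaces.) For recent non-metrizability results about continua that are not locally connected, see \cite{I, BK}.

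The purpose of this paper is to give a short, common proof of the two theorems. We keep from \cite{GTZ} the flow $\cC(X)$, the two dynamical criteria applied to it, and the insight that a small homeomorphism cannot undo a long spiral. The use of spirals to make continua incomparable is much older and goes back to Waraszkiewicz (see \cite{PV}). The simplification comes from two changes.

First, where \cite{GTZ} and \cite{BCV} wind in two \emph{directions} around one annulus, we wind in two different \emph{places}. It is then unnecessary to follow a chain as it grows. We look at just two of its members and use that one contains the other. Second, we record the winding by continuous real functions defined on all of $X$. The open sets that we need are given by strict inequalities involving these functions, and the key estimate applies to arbitrary continua. No rays, tubes or brick partitions are required.

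Section~\ref{sec:proofs} contains the proofs of both theorems. They use Gutman's minimality theorem and the two criteria, which are also quoted in \cite{GTZ}. In Section~\ref{sec:facts} we include short proofs of these three results, so that the whole argument depends only on textbook material.

\section{Proofs of Theorems \ref{th:nonmetrizable} and \ref{th:meager}}
\label{sec:proofs}

From now on, $X$ is a closed manifold of dimension $m \geq 2$, or else $X = [-1,1]^m$ with $m = \aleph_0$. Choose a compatible metric $d$ on $X$. We give $H = \Homeo(X)$ the right-invariant metric $d_\infty(g,h) = \max_x d(gx,hx)$ and put $H_\eps = \{g \in H : d_\infty(g,1) < \eps\}$. This set is closed under inverses. A subgroup $G \leq H$ may carry the induced topology or any finer group topology.

Let $\cK(X)$ be the space of non-empty compact subsets of $X$ with the Hausdorff metric. Its connected elements are the \emph{continua}. For open $U \sub X$, both $K \sub U$ and $K \cap U \neq \emptyset$ are open conditions on $K \in \cK(X)$. We write $\cC(X)$ for the set of those maximal linearly ordered subsets of $(\cK(X), \sub)$ that consist of continua, and we call its elements simply \emph{chains}. The following is standard (see \cite[\S 14]{IN} and \cite[\S 2]{G}).

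\begin{fact}
\label{f:chains}
The set $\cC(X)$ is closed in $\cK(\cK(X))$, and hence is a metrizable $H$-flow. Each chain is an arc in $\cK(X)$ from a singleton to $X$. Any continua $K_0 \sub \dots \sub K_n$ are members of a common chain.
\end{fact}

\begin{defn}
Two sets $W, W' \sub \cC(X)$ are \emph{$\eps$-separated} if $H_\eps W \cap W' = \emptyset$.
\end{defn}

Here are the three known results that will be proved in Section~\ref{sec:facts}.

\begin{fact}[Gutman \cite{G}]
\label{f:minimal}
Every locally transitive $G \leq H$ acts minimally on $\cC(X)$.
\end{fact}

\begin{fact}[Rosendal, see \cite{BMT}; Angel--Kechris--Lyons \cite{AKL}]
\label{f:meager}
Let $\eps > 0$, and suppose that every non-empty open subset of $\cC(X)$ contains two non-empty, $\eps$-separated open sets. Then all $H$-orbits in $\cC(X)$ are meager. If $G \leq H$ acts minimally on $\cC(X)$, then all orbits in $M(G)$ are meager as well.
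\end{fact}

\begin{fact}[Zucker \cite{Z}]
\label{f:nonmetrizable}
Let $\eps > 0$, and suppose that $(V_k)_{k \in \bN}$ are non-empty, pairwise $\eps$-separated open subsets of $\cC(X)$. If $G \leq H$ acts minimally on $\cC(X)$, then $M(G)$ is not metrizable.
\end{fact}

Our plan for producing separated sets is as follows. We take two disjoint solid tori and a tree $J$ that meets both. Attaching a long spiral to $J$ in one torus gives a tree $J_0$, and doing so in the other gives a tree $J_1$. A small homeomorphism cannot move a continuum close to $J_0$ into a continuum close to $J_1$, since $J_1$ does not wind enough in the first torus. The same holds with the roles exchanged. Thus a chain that passes near $J_0$ cannot be perturbed to pass near $J_1$.

Fix a closed coordinate cube $[-1,1]^m \sub X$, equal to $X$ if $m = \aleph_0$. Let $A_0, A_1$ be disjoint closed round annuli in the square $(-1,1)^2$, and put $T_i = A_i \times [-1,1]^{m-2}$. Using polar coordinates on $A_i$, we identify
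\[
  T_i = \bT \times D, \qquad \text{where } \bT = \{z \in \bC : |z| = 1\} \text{ and } D = [-1,1]^{m-1}.
\]
The core circle $\Gamma_i = \bT \times \{0\}$ lies in the interior of $T_i$. Set $\Gamma = \Gamma_0 \cup \Gamma_1$. We write $\|v\| = \sum_k 2^{-k}|v_k|$ for $v \in D$, and $e(t) = \exp(2\pi\sqrt{-1}\,t)$ for $t \in \bR$.

By Tietze's theorem, there are continuous functions $f_0, f_1 \colon X \to \bC$ with
\[
  f_i(z,v) = z \ \text{ on } T_i, \qquad f_i = 0 \ \text{ on } T_{1-i}.
\]
For the rest of this section, $\eps > 0$ is a number so small that
\begin{equation}
\label{eq:eps}
  |f_i(gx) - f_i(x)| < 1/2 \qquad \text{for all } g \in H_\eps,\ x \in X,\ i \in \{0,1\}.
\end{equation}

\begin{defn}
A \emph{tree} is a subset of $X$ built from a point by attaching finitely many arcs in succession, each of which meets the part already built exactly in one of its endpoints. A tree is \emph{admissible} if it meets both $T_0$ and $T_1$ and is disjoint from $\Gamma$.
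\end{defn}

For example, a shortest segment from $A_0$ to $A_1$, with all other coordinates equal to $0$, is an admissible tree.

\begin{lemma}
\label{l:angle}
If $J$ is a tree and $f \colon X \to \bC$ is continuous, then there is a continuous $\theta \colon X \to [2,\infty)$ such that $|f(x) - e(\theta(x))| > 3/4$ for all $x \in J$.
\end{lemma}

\begin{proof}
The space $J$ is a contractible finite graph. Choose a continuous $h \colon J \to \bC$, piecewise linear in the parameter of each edge, with $|h - f| < 1/4$ on $J$. Its image is a finite union of segments, so after a small translation we may assume that $h$ does not vanish. As $J$ is simply connected, $-h/|h| = e \circ \theta$ for some continuous $\theta \colon J \to \bR$. Then $|h - e \circ \theta| = |h| + 1 > 1$, which gives the desired inequality. Extend $\theta$ continuously to $X$, and add an integer to make $\theta \geq 2$.
\end{proof}

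The next lemma is the main step.

\begin{lemma}
\label{l:spiral}
Let $J$ be an admissible tree and $i \in \{0,1\}$. There are an admissible tree $J_i$ with $J \sub J_i \sub J \cup T_i$, an open set $P_i \sub X$ containing $J \cup T_{1-i}$, and an open neighborhood $O_i$ of $J_i$ in $\cK(X)$, such that
\[
  gK \not\sub P_i \qquad \text{for every continuum } K \in O_i \text{ and every } g \in H_\eps.
\]
\end{lemma}

\begin{proof}
Write $f = f_i$. Take $\theta$ from Lemma~\ref{l:angle}, let $b = \max \theta$, and define
\[
  P_i = \{x \in X : |f(x) - e(\theta(x))| > 3/4\}.
\]
This set contains $J$. It contains $T_{1-i}$ because $f$ vanishes there.

Choose a point $(e(a), v) \in J \cap T_i$, with $0 < a \leq 1$, for which $\|v\|$ is least. Since $J$ misses $\Gamma$, we have $v \neq 0$. Consider the spiral
\[
  s(t) = \big(e(t), (a/t)\,v\big) \in T_i, \qquad a \leq t \leq b+1.
\]
The norm of its second coordinate is positive and strictly decreasing. Hence $s$ is an arc that misses $\Gamma$ and meets $J$ only in $s(a)$. Attaching it to $J$ gives an admissible tree $J_i$.

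By Tietze's theorem, there is a continuous $\tau \colon X \to \bR$ with $\tau = a$ on $J$ and $\tau(s(t)) = t$ for all $t$. Let $O_i$ consist of the sets $K \in \cK(X)$ that meet both $\{\tau < 2\}$ and $\{\tau > b\}$ and satisfy
\begin{equation}
\label{eq:near}
  K \sub \{\tau < 2\} \cup \{|f - e \circ \tau| < 1/4\}.
\end{equation}
Then $O_i$ is open. It contains $J_i$ because $\tau < 2$ on $J$, while on the spiral $f = e \circ \tau$ and $\tau$ reaches $b+1$.

Now let $K \in O_i$ be a continuum and let $g \in H_\eps$. Since $2 \leq \theta \leq b$, the function $x \mapsto \tau(x) - \theta(gx)$ takes both signs on $K$. As $K$ is connected, there is $x \in K$ with $\tau(x) = \theta(gx)$. In particular $\tau(x) \geq 2$, so \eqref{eq:eps} and \eqref{eq:near} give
\[
  |f(gx) - e(\theta(gx))| \leq |f(gx) - f(x)| + |f(x) - e(\tau(x))| < 1/2 + 1/4.
\]
Thus $gx \notin P_i$.
\end{proof}

\begin{lemma}
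\label{l:split}
For every admissible tree $J$, there are admissible trees $J_0, J_1 \supseteq J$ and $\eps$-separated open sets $W_0, W_1 \sub \cC(X)$ such that $W_i$ contains every chain that has $J_i$ as a member.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:spiral} for $i = 0$ and $i = 1$, and consider the open sets
\[
  W_i = \{c \in \cC(X) : \text{some } K \in c \text{ satisfies } K \in O_i \text{ and } K \sub P_{1-i}\}.
\]
We have $J_i \in O_i$ and $J_i \sub J \cup T_i \sub P_{1-i}$, so every chain through $J_i$ lies in $W_i$. Suppose that $c \in W_0$ and $gc \in W_1$ for some $g \in H_\eps$, with witnesses $K_0 \in c$ and $K_1 \in gc$. Both $gK_0$ and $K_1$ belong to the chain $gc$, so one contains the other. Therefore
\[
  gK_0 \sub K_1 \sub P_0 \qquad \text{or} \qquad g^{-1}K_1 \sub K_0 \sub P_1,
\]
and either alternative contradicts Lemma~\ref{l:spiral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonmetrizable}]
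Start with any admissible tree $J^0$. Given $J^k$, apply Lemma~\ref{l:split} to it to get $J^k_0, J^k_1, W^k_0, W^k_1$, and continue with $J^{k+1} = J^k_1$. Put
\[
  V_k = W^0_1 \cap \dots \cap W^{k-1}_1 \cap W^k_0.
\]
This open set is non-empty, since it contains any chain through $J^0_1 \sub \dots \sub J^{k-1}_1 \sub J^k_0$. If $k < \ell$, then $V_k \sub W^k_0$ and $V_\ell \sub W^k_1$, so $V_k$ and $V_\ell$ are $\eps$-separated. Facts~\ref{f:minimal} and~\ref{f:nonmetrizable} finish the proof.
\end{proof}

For Theorem~\ref{th:meager}, we have to apply Lemma~\ref{l:split} inside a prescribed open set of chains. This takes two routine observations. The first describes open sets by the order in which a chain visits the members of a cover, in the spirit of \cite{G} and \cite{BCV}.

\begin{lemma}
\label{l:cover}
Let $V \sub \cC(X)$ be non-empty and open. There are non-empty open sets $U_0, \dots, U_n \sub X$ such that each $\Omega_k = U_0 \cup \dots \cup U_k$ is connected and $V$ contains every chain that satisfies, for all $k \leq n$,
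\begin{equation}
\tag{$*_k$}
  \text{some member of the chain is contained in $\Omega_k$ and meets $U_k$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $c \in V$. There is $\delta > 0$ such that a chain $c'$ lies in $V$ as soon as every member of $c$ is within $\delta$ of a member of $c'$. Indeed, otherwise a limit point of counterexamples with $\delta \to 0$ would be a chain outside $V$ that includes $c$, contrary to the maximality of $c$.

Let $\cU$ be a finite cover of $X$ by non-empty, connected open sets of diameter less than $\delta$. For $K \in c$, let $\cU_K$ be the family of those that meet $K$. These families are nested, each has connected union, and $\cU_X = \cU$. Going through them in increasing order, we can enumerate $\cU$ as $U_0, \dots, U_n$ so that every $\cU_K$ is an initial segment and every $U_k$ with $k > 0$ meets an earlier set. Then each $\Omega_k$ is connected.

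Suppose that $c'$ satisfies all the conditions $(*_k)$. Given $K \in c$, write $\cU_K = \{U_0, \dots, U_k\}$. The largest of the witnesses to $(*_0), \dots, (*_k)$ lies in $\Omega_k$ and meets each of $U_0, \dots, U_k$. The same is true of $K$, so the two sets are within $\delta$ of each other. Hence $c' \in V$.
\end{proof}

The second observation is the only place where the assumption $m \geq 3$ is used.

\begin{lemma}
\label{l:connected}
Suppose that $F \sub X$ is finite, or that $m \geq 3$ and $F = \Gamma$. Then $F$ is nowhere dense, and $\Omega \sm F$ is arcwise connected for every connected open $\Omega \sub X$.
\end{lemma}

\begin{proof}
The first claim is clear. A convex set of dimension at least $2$ stays connected when a point is removed. Hence each point of $F$ has arbitrarily small open neighborhoods $B$ with $B \sm F$ connected. (For a point of $\Gamma$, take $B = I \times E$, with $I$ an open arc in $\bT$ and $E$ a convex open neighborhood of $0$ in $D$. Then $B \sm \Gamma = I \times (E \sm \{0\})$.) It follows that a locally constant function on $\Omega \sm F$ extends to a locally constant function on $\Omega$, and so is constant. Thus $\Omega \sm F$ is connected. Being open in $X$, it is arcwise connected.
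\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:meager}]
Let $V \sub \cC(X)$ be non-empty and open, and take $U_k$ and $\Omega_k$ from Lemma~\ref{l:cover}. We build trees $L_0 \sub \dots \sub L_n$ such that $L_k$ lies in $\Omega_k \sm \Gamma$ and meets $U_k$. Let $L_0$ be a point of $U_0 \sm \Gamma$. If $L_{k-1}$ meets $U_k$, let $L_k = L_{k-1}$. Otherwise, Lemma~\ref{l:connected} provides an arc in $\Omega_k \sm \Gamma$ from a point of $U_k$ to $L_{k-1}$. Stop it when it first hits $L_{k-1}$, and attach it to obtain $L_k$. Two more steps of the same kind, with $X$ in place of $\Omega_k$ and $\Int T_0$, $\Int T_1$ in place of $U_k$, give an admissible tree $J \supseteq L_n$.

Apply Lemma~\ref{l:split} to $J$. For $i = 0,1$, any chain through $L_0 \sub \dots \sub L_n \sub J_i$ belongs to $V \cap W_i$. So $V \cap W_0$ and $V \cap W_1$ are non-empty, $\eps$-separated open subsets of $V$. Both assertions now follow from Facts~\ref{f:minimal} and~\ref{f:meager}.
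\end{proof}

\section{Minimality and the two criteria}
\label{sec:facts}

This section proves Facts~\ref{f:minimal}--\ref{f:nonmetrizable}, for which we claim no novelty. We begin with Gutman's theorem \cite[Theorem~6.5]{G}; a version for more general Peano continua appears in \cite{BCV}. From the previous section we use only Fact~\ref{f:chains} and Lemmas~\ref{l:cover} and~\ref{l:connected}.

\begin{proof}[Proof of Fact~\ref{f:minimal}]
If $\Omega \sub X$ is open and connected, then $G_\Omega$ acts transitively on $\Omega$, because its orbits in $\Omega$ are open. Let $c$ be a chain, let $V \sub \cC(X)$ be non-empty and open, and take $U_k$ and $\Omega_k$ from Lemma~\ref{l:cover}. After moving $c$ by an element of $G$, we may assume that its least member is $\{x_0\}$ with $x_0 \in U_0$. This gives $(*_0)$. We arrange the other conditions in the order $k = n, n-1, \dots, 1$, keeping $x_0$ fixed.

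Suppose that for each $j$ with $k < j \leq n$ we have $K_j \in c$ with $K_j \sub \Omega_j$, and a point $x_j \in K_j \cap U_j$. Put $F = \{x_0, x_{k+1}, \dots, x_n\}$. Since $c$ is an arc starting at $\{x_0\}$, it has a member $K \sub U_0$ that is not a singleton, and is therefore infinite. Pick $x \in K \sm F$. As $\Omega_k \sm F$ is connected, some $g \in G_{\Omega_k \sm F}$ sends $x$ into $U_k$. This $g$ fixes $F$ pointwise and preserves $\Omega_j$ for all $j \geq k$. So in the chain $gc$, the member $gK$ witnesses $(*_k)$, and $gK_j$ witnesses $(*_j)$ for $j > k$. Replace $c$ by $gc$ and continue. At the end we have moved $c$ into $V$.
\end{proof}

Next comes the easy direction of Rosendal's criterion, together with the argument of \cite[Proposition~14.1]{AKL}.

\begin{proof}[Proof of Fact~\ref{f:meager}]
Let $c$ be a chain and let $B \sub H$ have diameter less than $\eps$. For $g, h \in B$ we have $hg^{-1} \in H_\eps$, so $Bc$ cannot meet both of two $\eps$-separated sets. By the hypothesis, $Bc$ is nowhere dense. Since $H$ is separable, countably many such sets $B$ cover it, and $Hc$ is meager.

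If $G$ acts minimally on $\cC(X)$, there is a continuous equivariant surjection $\pi \colon M(G) \to \cC(X)$. Suppose that $Y \sub \cC(X)$ is closed and $\pi^{-1}(Y)$ has non-empty interior. By minimality and compactness, finitely many translates of $\pi^{-1}(Y)$ cover $M(G)$. Then finitely many translates of $Y$ cover $\cC(X)$, so $Y$ has non-empty interior. Consequently, preimages of meager sets are meager. In particular, each orbit $Gp \sub \pi^{-1}(H\pi(p))$ is meager.
\end{proof}

The last proof is a form of the argument in \cite{BMT} and \cite{Z}. It uses two classical properties of the \emph{greatest ambit} $S(G)$, a $G$-flow that contains $G$, with the left translation action, as a dense subset (see \cite{P06} or \cite{U}). First, a bounded function $\phi \colon G \to \bR$ extends continuously to $S(G)$ provided that $\sup_g |\phi(ug) - \phi(g)| \to 0$ as $u \to 1$. Second, $M(G)$ can be realized as a subflow of $S(G)$, and there is a continuous equivariant retraction $S(G) \to M(G)$.

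\begin{proof}[Proof of Fact~\ref{f:nonmetrizable}]
Composing the retraction with a factor map $M(G) \to \cC(X)$, we get a continuous equivariant map $\rho \colon S(G) \to \cC(X)$ that sends $M(G)$ onto $\cC(X)$. Choose $p_k \in M(G)$ with $\rho(p_k) \in V_k$. By density, $p_k$ lies in the closure of
\[
  E_k = G \cap \rho^{-1}(V_k) = \{g \in G : g\rho(1) \in V_k\}.
\]
Since the sets $V_k$ are pairwise $\eps$-separated, $d_\infty(E_k, E_\ell) \geq \eps$ for $k \neq \ell$.

For non-empty $A \sub \bN$, let $\phi_A(g)$ be the $d_\infty$-distance from $g$ to $\bigcup_{k \in A} E_k$. This function is bounded and satisfies $|\phi_A(ug) - \phi_A(g)| \leq d_\infty(u,1)$, so it extends continuously to $S(G)$. We have $\phi_A(p_k) = 0$ for $k \in A$ and $\phi_A(p_k) \geq \eps$ for $k \notin A$. Given a subsequence of $(p_k)$, we can let $A$ consist of every other one of its indices and conclude that it does not converge. Hence the compact space $M(G)$ is not metrizable.
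\end{proof}

\end{document}
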